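\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakf}{\mathfrak{f}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\title[Uniform bounds for Brauer groups of singular K3 surfaces]{A short proof of uniform bounds for Brauer groups of singular K3 surfaces}
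\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface over a number field $k$ which is geometrically the Kummer surface of a product of isogenous CM elliptic curves. Balestrieri, Johnson and Newton bounded the transcendental Brauer group of $X$ explicitly in terms of $[k:\Q]$ and the discriminant of the N\'eron--Severi lattice, and removed the discriminant under GRH. We give a short proof of their theorem by counting Galois-equivariant maps between torsion groups. The resulting bound is smaller, does not involve the discriminant, and is unconditional. It extends to all singular K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

For a K3 surface $X$ over a number field $k$, write $\Br_0X$ for the image of $\Br k$ in $\Br X$, and $\Br_1X$ for the group of classes that vanish on $\ov X:=X\times_k\ov k$. The quotient $\Br X/\Br_0X$ is finite \cite{SZ08}, and an effective bound on its order is the main input needed to compute the Brauer--Manin obstruction on $X$ \cite{KT11}. V\'arilly-Alvarado conjectured that this order is bounded in terms of $[k:\Q]$ and the lattice $\NS\ov X$ \cite[Conjecture~4.6]{VA17}. The difficulty lies in the transcendental part $\Br X/\Br_1X$.

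Balestrieri, Johnson and Newton proved an explicit form of the conjecture for Kummer surfaces of Picard number $20$. Let $M(20)$ be the least common multiple of the orders of the finite subgroups of $\GL_{20}(\Z)$. Let $\Lambda$ be the N\'eron--Severi lattice of the Kummer surface of a product of isogenous CM elliptic curves, put $K:=\Q(\sqrt{\disc\Lambda})$, and suppose that $\NS\ov X\cong\Lambda$. Their main theorem \cite[Theorem~7.3]{BJN} provides an extension $L/k$ of degree at most $2^9\cdot3\cdot M(20)$ such that $X_L$ is the Kummer surface of a product of elliptic curves over $L$ and
\begin{equation}\label{eq:BJN1}
\#\frac{\Br X}{\Br_1X}\le 2^{-2}\cdot\pi^{-2}\cdot|\Delta_K|^{-1}\cdot|\disc\Lambda|^2\cdot[L:\Q]^4.
\end{equation}
When $K$ has class number one, it also gives
\begin{equation}\label{eq:BJN2}
\#\frac{\Br X}{\Br_1X}\le 2^{-4}\cdot|\Delta_K|^{-2}\cdot|\disc\Lambda|^2\cdot[L:\Q]^4.
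\end{equation}
The purpose of this paper is to give a short proof of the following stronger statement. As in \cite{BJN}, the CM orders are arbitrary.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $X/k$ be a K3 surface with $\NS\ov X\cong\Lambda$, and let $L/k$ be a finite extension whose absolute Galois group acts trivially on $\NS\ov X$. Then $X_L\cong\Kum(E_1\times E_2)$ for some elliptic curves $E_1,E_2$ over $L$, and
\[
\#\frac{\Br X}{\Br_1X}\le[L:\Q]^4.
\]
One can choose $L$ with $[L:k]$ dividing $M(20)$.
\end{thm*}

This implies \eqref{eq:BJN1} and \eqref{eq:BJN2}; see Corollary~\ref{cor:BJN}. It also gives an unconditional proof of \cite[Theorem~7.4]{BJN}, where a bound of order $[L:\Q]^{12}(\log[L:\Q])^4$ is derived from the Generalised Riemann Hypothesis. The same hypothesis can be dropped from \cite[Theorem~7.5]{BJN}:

\begin{thm*}[Corollary~\ref{cor:singular}]
Every singular K3 surface $X/k$ satisfies
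\[
\#\frac{\Br X}{\Br_1X}\le4\cdot\bigl(8!\cdot M(20)\cdot[k:\Q]\bigr)^4.
\]
\end{thm*}

\begin{remark}
Multiplying these bounds by $M(20)^{20}$ gives bounds for $\Br X/\Br_0X$, as in \cite[Lemma~6.4]{VAV}. Indeed, if Galois acts on $N:=\NS\ov X$ through a finite subgroup $G\subset\GL_{20}(\Z)$ of order $g$, then $\Br_1X/\Br_0X$ embeds in $\mathrm H^1(G,N)$, which is a quotient of $(N/gN)^G$.
\end{remark}

The proof in \cite{BJN} starts from Newton's description \cite{Newton}, by means of the Gr\"ossencharakter, of the transcendental Brauer group of $E\times E$ when $E$ has CM by a maximal order. A general product $E_1\times E_2$ is joined to such a square by isogenies. One then has to bound their degrees, follow the Brauer group along them, and express the loss in terms of $\disc\Lambda$. For the conditional bound, the degrees are controlled by isogeny estimates and a bound for the Faltings height.

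Our observation is that the two curves need not be compared. By a formula of Skorobogatov and Zarhin, which is also the starting point of \cite{Newton} and \cite{BJN}, it suffices to count the Galois-equivariant maps $E_1[n]\to E_2[n]$. Whatever $E_2$ may be, there are at most $n^2m^2$ of them, where $m$ is the largest divisor of $n$ such that Galois acts by scalars on $E_1[m]$. Homomorphisms $E_1\to E_2$ account for the factor $n^2$, and the class number formula bounds $m$. The passage from $X$ to $E_1\times E_2$ is also shorter: Hilbert's Theorem~90 replaces three successive extensions of the splitting field of $\NS\ov X$. Besides \cite{SZ12}, the proof of the main theorem quotes only classical results, namely those of Nikulin and of Shioda--Mitani on complex surfaces, and the theory of ring class fields as found in \cite{Cox}.

Several steps have antecedents. The rigidity of $(-2)$-curves is used to descend Kummer structures by V\'arilly-Alvarado and Viray \cite[Proposition~2.1]{VAV}, who follow \cite[Lemma~17.2.6]{Huy}. The same authors determine the equivariant endomorphisms of $E[n]$ in \cite[Corollary~A.4]{VAV}, and their result contains our count when $E_1=E_2$. Lemma~\ref{lem:conductor} is a cruder version of \cite[Proposition~4.1]{BJN}, proved by the same idea. The link between scalar Galois action and ring class fields in Proposition~\ref{prop:scalar} is known from the study of torsion on CM elliptic curves; see \cite{Parish,BC,CS}. We prove each of these steps in full.

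In related work, Orr and Skorobogatov \cite{OS} showed that a bound depending only on $[k:\Q]$ exists for all K3 surfaces of CM type, without making it explicit. For CM by a maximal order, Valloni \cite{Valloni} gave an algorithm and Monnet \cite{Monnet} an explicit bound, both depending on the CM field. Alaa Tawfik and Newton \cite{ATN} obtained precise results for products of CM elliptic curves over $\Q$. We do not revisit the results of \cite{BJN} on non-isogenous curves or on Shafarevich's conjecture.

\subsection{Notation and terminology}
All number fields and their algebraic closures are taken inside $\CC$. We write
\[
\begin{array}{rl}
\Gamma_L & \text{for the absolute Galois group of a field $L$,}\\
B[n] & \text{for the $n$-torsion of an abelian group $B$, with $E[n]:=E(\ov k)[n]$,}\\
\Kum A & \text{for the minimal resolution of $A/\{\pm1\}$, where $A$ is an abelian surface,}\\
T(X) & \text{for the transcendental lattice of $X_\CC$,}\\
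\Delta_K,\ h_K & \text{for the discriminant and class number of an imaginary quadratic field $K$,}\\
\calO_\frakf,\ h(\calO_\frakf) & \text{for the order of conductor $\frakf$ in $K$ and its class number.}
\end{array}
\]
A K3 surface $X$ is \emph{singular} if $\rank\NS\ov X=20$. A group \emph{acts by scalars} on an abelian group if each of its elements acts as multiplication by an integer.

\section{Kummer surfaces of product type}

We first identify our surfaces over $\ov k$, and then descend the product structure to any field that splits the N\'eron--Severi lattice.

\begin{lemma}\label{lem:geometric}
Let $X$ be a K3 surface over a number field $k$. Suppose that $\NS\ov X$ is isomorphic to the N\'eron--Severi lattice of a Kummer surface of Picard number $20$. Then $\ov X\cong\Kum(C_1\times C_2)$ for isogenous CM elliptic curves $C_1,C_2$ over $\ov k$.
\end{lemma}

\begin{proof}
A complex projective K3 surface is a Kummer surface if and only if its N\'eron--Severi lattice contains the Kummer lattice as a primitive sublattice \cite[Theorem~3]{Nikulin}. Hence $X_\CC\cong\Kum A$ for a complex abelian surface $A$, whose Picard number is $20-16=4$. Every such $A$ is isomorphic to a product of isogenous CM elliptic curves \cite[Theorem~4.1]{SM}. These curves are defined over $\ov k$, and two $\ov k$-varieties that are isomorphic over $\CC$ are isomorphic over $\ov k$.
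\end{proof}

\begin{proposition}\label{prop:descent}
Let $X$ be a K3 surface over a number field $L$ with $\ov X\cong\Kum(C_1\times C_2)$ for elliptic curves $C_1,C_2$ over $\ov L$. Suppose that $\Gamma_L$ acts trivially on $\NS\ov X$. Then $X\cong\Kum(E_1\times E_2)$ for elliptic curves $E_i/L$ with $\ov E_i\cong C_i$, and $\Gamma_L$ acts trivially on $\Hom(\ov E_1,\ov E_2)$.
\end{proposition}

\begin{proof}
If $R\subset\ov X$ is a smooth rational curve and $\sigma\in\Gamma_L$, then $\sigma(R)\cdot R=R^2=-2$, so $\sigma(R)=R$. Suppose that the divisor of $g\in\ov L(X)^\times$ is supported on smooth rational curves. Then $\sigma\mapsto\sigma(g)/g$ is a cocycle with values in $\ov L^\times$. By Hilbert's Theorem~90, a nonzero constant multiple of $g$ lies in $L(X)$.

Write $C_i$ as $y_i^2=f_i(x_i)$, where $f_i$ is a cubic with $f_i(0)=0$. Then
\[
\ov L(X)=\ov L(x_1,x_2,y_1y_2).
\]
The previous paragraph applies to $y_1y_2$, and to $x_i-e$ for each root $e$ of $f_i$. Indeed, their divisors are supported on $24$ smooth rational curves: the $16$ exceptional curves, and the $8$ curves that come from $\{P\}\times C_2$ and $C_1\times\{Q\}$ with $P\in C_1[2]$ and $Q\in C_2[2]$.

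After rescaling $x_i$ and $y_i$ we may therefore assume that $x_i\in L(X)$ and that $f_i$ is monic. For each root $e$ of $f_i$, the function $\sigma(x_i-e)=x_i-\sigma(e)$ is a constant multiple of $x_i-e$, which forces $\sigma(e)=e$. Thus $f_i\in L[x]$. Choose a nonzero constant multiple $w$ of $y_1y_2$ in $L(X)$. Then
\[
w^2=\delta\cdot f_1(x_1)\cdot f_2(x_2)\qquad\text{with }\delta\in\ov L^\times\cap L(X)=L^\times.
\]
The inclusion $L(x_1,x_2,w)\subset L(X)$ is an equality, because it becomes one after tensoring with $\ov L$. So $X$ is birational over $L$ to $\Kum(E_1\times E_2)$, where
\[
E_1\colon y^2=\delta f_1(x),\qquad E_2\colon y^2=f_2(x).
\]
A birational map between K3 surfaces is an isomorphism. Finally, the $\Gamma_L$-module $\Hom(\ov E_1,\ov E_2)$ is a quotient of $\NS\ov X$ by \cite[Proposition~1.4(i)]{SZ12}.
\end{proof}

\section{Bounds on conductors and scalar Galois action}

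This section contains all the arithmetic that we need. Let $K$ be an imaginary quadratic field.

\begin{lemma}\label{lem:conductor}
For every $\frakf\ge1$ we have $\frakf\le4\cdot h(\calO_\frakf)^2$.
\end{lemma}

\begin{proof}
We may assume that $\frakf>1$. Let $\chi$ be the quadratic character of $K$ and put $u:=[\calO_K^\times:\calO_\frakf^\times]$. The class number formula \cite[Theorem~7.24]{Cox} reads
\begin{equation}\label{eq:classnumber}
h(\calO_\frakf)=\frac{h_K\cdot\frakf}{u}\prod_{p\mid\frakf}\Bigl(1-\frac{\chi(p)}p\Bigr).
\end{equation}
As $\frakf\ge\prod_{p\mid\frakf}p$, it gives
\[
\frac{h(\calO_\frakf)^2}{\frakf}\ge\frac1{u^2}\prod_{p\mid\frakf}t_p,\qquad\text{where }t_p:=\frac{(p-\chi(p))^2}{p}.
\]
We have $t_p\ge1$, except that $t_2=1/2$ when $2$ splits in $K$. This settles the case $u=1$. If $u=2$, then $K=\Q(i)$, in which $2$ ramifies, so the product is at least $1$. If $u=3$, then $K=\Q(\zeta_3)$ and every $t_p$ is at least $3$, so the product is at least $3$.
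\end{proof}

\begin{proposition}\label{prop:scalar}
Let $L$ be a number field containing $K$, and let $E/L$ be an elliptic curve with CM by an order in $K$. If $\Gamma_L$ acts by scalars on $E[m]$, then $m\le[L:\Q]^2$.
\end{proposition}

\begin{proof}
Write $E(\CC)\cong\CC/(\Z+\Z\tau)$, where $a\tau^2+b\tau+c=0$ for integers $a,b,c$ with $\gcd(a,b,c)=1$. Every primitive binary quadratic form is equivalent to one whose first coefficient is prime to $m$ \cite[Lemmas~2.3 and~2.25]{Cox}. Changing the basis of the lattice, we may thus assume that $\gcd(a,m)=1$.

The subgroup of $E[m]$ generated by $1/m$ is stable under $\Gamma_L$, so the quotient $E'$ of $E$ by this subgroup is defined over $L$. We have $E'(\CC)\cong\CC/(\Z+\Z m\tau)$, and $m\tau$ is a root of the primitive polynomial $ax^2+bmx+cm^2$. Hence $\End(\ov{E'})$ is the order of discriminant $m^2(b^2-4ac)$ \cite[Lemma~7.5]{Cox}, and its conductor $\frakf$ is a multiple of $m$.

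By the first main theorem of complex multiplication \cite[Theorem~11.1]{Cox}, the subfield $K(j(E'))$ of $L$ has degree $h(\calO_\frakf)$ over $K$. Lemma~\ref{lem:conductor} now gives
\[
m\le\frakf\le4\cdot[L:K]^2=[L:\Q]^2.\qedhere
\]
\end{proof}

\section{The transcendental Brauer group of a product of isogenous CM elliptic curves}

Two general results reduce our problem to linear algebra.

\begin{theorem}[Skorobogatov--Zarhin, {\cite[Theorem~2.4 and Proposition~3.3]{SZ12}}]\label{thm:SZ}
Let $E_1,E_2$ be elliptic curves over a field $L$ of characteristic $0$. Put $A:=E_1\times E_2$ and $X:=\Kum A$. For every $n\ge1$ there are an injection and an isomorphism
\[
\frac{\Br X[n]}{\Br_1X[n]}\hookrightarrow\frac{\Br A[n]}{\Br_1A[n]}\cong\frac{\Hom_{\Gamma_L}(E_1[n],E_2[n])}{(\Hom(\ov E_1,\ov E_2)\otimes\Z/n\Z)^{\Gamma_L}}.
\]
\end{theorem}

The next lemma bounds the numerator on the right using only the action on $E_1[n]$.

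\begin{lemma}\label{lem:count}
Let a group $\Gamma$ act linearly on free $\Z/n\Z$-modules $V$ and $W$ of rank $2$. Let $m$ be the largest divisor of $n$ such that $\Gamma$ acts by scalars on $V/mV$. Then
\[
\#\Hom_\Gamma(V,W)\le n^2\cdot m^2.
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $n$ is a power of a prime $\ell$. The claim is clear if $m=n$, since $\#\Hom(V,W)=n^4$. Otherwise some $\sigma\in\Gamma$ is not a scalar on $V/\ell mV$. On $V$ we can then write $\sigma=a+m\theta$, where $a\in\Z$ and $\theta\in\End(V)$ is not a scalar modulo $\ell$. Choose $v\in V$ such that $v$ and $\theta v$ are linearly independent modulo $\ell$. They form a basis of $V$.

A map $\psi\in\Hom_\Gamma(V,W)$ is determined by $\psi(v)$ and $\psi(\theta v)$, and it satisfies
\[
m\cdot\psi(\theta v)=(\sigma-a)\psi(v).
\]
There are at most $n^2$ choices for $\psi(v)$. For each of them there are at most $\#W[m]=m^2$ choices for $\psi(\theta v)$.
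\end{proof}

\begin{theorem}\label{thm:product}
Let $E_1,E_2$ be geometrically isogenous CM elliptic curves over a number field $L$ such that $\Gamma_L$ acts trivially on $\Hom(\ov E_1,\ov E_2)$. Let $S$ be either $E_1\times E_2$ or $\Kum(E_1\times E_2)$. Then
\[
\#\frac{\Br S}{\Br_1S}\le[L:\Q]^4.
\]
\end{theorem}

\begin{proof}
Composition with an isogeny embeds the $\Gamma_L$-module $\End(\ov E_1)$ in $\Hom(\ov E_1,\ov E_2)$. So all endomorphisms of $\ov E_1$ are defined over $L$, and their action on the tangent space at the origin shows that $L$ contains the CM field.

Fix $n\ge1$. Since $\Hom(\ov E_1,\ov E_2)\cong\Z^2$ with trivial action, the denominator on the right in Theorem~\ref{thm:SZ} has order $n^2$. By Lemma~\ref{lem:count}, the numerator has order at most $n^2m^2$ for a divisor $m$ of $n$ such that $\Gamma_L$ acts by scalars on $E_1[n]/mE_1[n]\cong E_1[m]$. By Proposition~\ref{prop:scalar},
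\[
\#\frac{\Br S[n]}{\Br_1S[n]}\le m^2\le[L:\Q]^4.
\]
As $\Br S$ is a torsion group, every finite subset of $\Br S/\Br_1S$ lies in $\Br S[n]/\Br_1S[n]$ for some $n$. The result follows.
\end{proof}

\section{Uniform bounds for K3 and abelian surfaces}

Throughout this section $k$ is a number field. We first assemble the main theorem and check that it contains \cite[Theorem~7.3]{BJN}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be the N\'eron--Severi lattice of a Kummer surface of Picard number $20$, and let $X/k$ be a K3 surface with $\NS\ov X\cong\Lambda$ as abstract lattices. Let $L/k$ be a finite extension such that $\Gamma_L$ acts trivially on $\NS\ov X$. Then $X_L\cong\Kum(E_1\times E_2)$ for some elliptic curves $E_1,E_2$ over $L$, and
\[
\#\frac{\Br X}{\Br_1X}\le[L:\Q]^4.
\]
One can choose $L$ with $[L:k]$ dividing $M(20)$. In particular,
\[
\#\frac{\Br X}{\Br_1X}\le M(20)^4\cdot[k:\Q]^4.
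\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:geometric} and Proposition~\ref{prop:descent}, we have $X_L\cong\Kum(E_1\times E_2)$ for curves satisfying the hypotheses of Theorem~\ref{thm:product}. The map $\Br X\to\Br\ov X$ factors through $\Br X_L$, so $\Br X/\Br_1X$ embeds in $\Br X_L/\Br_1X_L$. This gives the first bound. The image of $\Gamma_k$ in $\GL(\NS\ov X)\cong\GL_{20}(\Z)$ is finite, so the fixed field of the kernel has degree dividing $M(20)$ over $k$.
\end{proof}

\begin{cor}\label{cor:BJN}
In Theorem~\ref{thm:main}, put $K:=\Q(\sqrt{\disc\Lambda})$. Then \eqref{eq:BJN1} and \eqref{eq:BJN2} both hold, whatever the class number of $K$.
\end{cor}

\begin{proof}
Put $A:=E_1\times E_2$. The lattice $T(A)$ is even and positive definite of rank $2$, so $D:=-\det T(A)$ is the discriminant of an imaginary quadratic order. The lattice $T(X)$ is $T(A)$ with its form multiplied by $2$ \cite[Proposition~4.3]{Morrison}. Since $\mathrm H^2(X(\CC),\Z)$ is unimodular and $\Lambda$ has signature $(1,19)$, we get $\disc\Lambda=-\det T(X)=4D$. Hence $|\disc\Lambda|\ge4|\Delta_K|$. The coefficient of $[L:\Q]^4$ is therefore at least $4|\Delta_K|/\pi^2\ge12/\pi^2>1$ in \eqref{eq:BJN1}, and at least $1$ in \eqref{eq:BJN2}.
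\end{proof}

We end with two further consequences. The first is an unconditional and sharper form of \cite[Theorem~7.2]{BJN}.

\begin{cor}
Let $A/k$ be an abelian surface with $\rank\NS\ov A=4$, and let $L/k$ be a finite extension with $\End(A_L)=\End(\ov A)$. Then $\#(\Br A/\Br_1A)\le[L:\Q]^4$.
\end{cor}

\begin{proof}
By \cite[Theorem~4.1]{SM}, the surface $\ov A$ is a product of two isogenous CM elliptic curves. The projections onto the factors and the homomorphisms between them give endomorphisms of $\ov A$, so they are defined over $L$. Thus Theorem~\ref{thm:product} applies to $A_L$.
\end{proof}

The second treats arbitrary singular K3 surfaces. The idea of passing to a Kummer surface by a map of degree $2$ is taken from \cite[Theorem~7.5]{BJN}, which draws on \cite{Shafarevich} and \cite{IS}.

\begin{cor}\label{cor:singular}
Let $X/k$ be a singular K3 surface. Then
\[
\#\frac{\Br X}{\Br_1X}\le4\cdot\bigl(8!\cdot M(20)\cdot[k:\Q]\bigr)^4.
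\]
\end{cor}

\begin{proof}
By Shioda and Inose \cite{SI} (see also \cite[Corollary~6.4]{Morrison}), $X_\CC$ has a symplectic involution $\iota$ such that the minimal resolution of $X_\CC/\iota$ is a Kummer surface of Picard number $20$. Like every automorphism of $X_\CC$, it is defined over $\ov k$. We use three standard facts \cite[Chapter~15]{Huy}: a symplectic involution has eight fixed points, symplectic automorphisms act trivially on $T(X)$, and an automorphism is determined by its action on $\mathrm H^2(X(\CC),\Z)$.

Let $L_0$ be the splitting field of $\NS\ov X$. Any $\Gamma_{L_0}$-conjugate of $\iota$ is symplectic and acts on $\NS\ov X$ as $\iota$ does, so it equals $\iota$. Hence $\iota$ is defined over $L_0$, and its fixed points are rational over an extension $L/L_0$ of degree at most $8!$. Let $X'$ be the blow-up of $X_L$ at these points, and let $q\colon X'\to Y:=X'/\iota$ be the quotient map. It is finite and flat of degree $2$. As $q^*$ embeds $\NS\ov Y$ in $\NS\ov{X'}$, the group $\Gamma_L$ acts trivially on $\NS\ov Y$. By Theorem~\ref{thm:main}, $\#(\Br Y/\Br_1Y)\le[L:\Q]^4$.

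The corestriction $q_*\colon\Br X_L=\Br X'\to\Br Y$ commutes with base change \cite[\S3.8]{CTS}, so it induces a map $\Br X_L/\Br_1X_L\to\Br Y/\Br_1Y$. On $\Br\ov X\cong\Hom(T(X),\Q/\Z)\cong(\Q/\Z)^2$ we have $q^*q_*=1+\iota^*=2$. The kernel of the induced map therefore has order at most $4$.
\end{proof}

\end{document}
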